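\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AF}{\mathrm{AF}}

\begin{document}

\title[Dimension Module Classification]{A Short Proof of the Dimension Module Classification of Limit Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a unital operator algebra which generates a finite-dimensional C*-algebra. Power showed that direct limits of direct sums of matrix algebras over $E$ are determined, up to star-extendible isomorphism, by a scaled module over a semiring of embeddings, the module being metrized in the norm closed case. We give one short argument which covers algebraic and closed limits, with or without the scale. An isomorphism of invariants assigns a subadditive defect to the maps between building blocks. Maps of small defect exist in both directions between the two systems, and within one system such a map is eventually almost conjugate to a connecting map. The complete invariant for perturbationally stable $E$ is also recovered.
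\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the classification of limit algebras is Elliott's theorem \cite{ell-1}, which followed work of Glimm \cite{gli} and Bratteli \cite{bra}, that an AF C*-algebra is determined by its scaled dimension group. Power \cite{pow} extended this to nonselfadjoint algebras by replacing the scalars with an arbitrary finitely acting operator algebra $E$. The connecting maps are drawn from a family $\sF$, whose unitary equivalence classes form a semiring $V_\sF$, and the invariant of a limit algebra $A$ is a right $V_\sF$-module with a scale,
\[
(V_\sF(A),\ \Sigma_\sF(A)).
\]
The main theorem of \cite{pow} is that this invariant determines $A$. It appears there as Theorem 4.3 for algebraic limits, as Theorem 5.1 for closed limits, where the module carries a metric, and as Theorem 6.2 for perturbationally stable $E$, where the module has an intrinsic description. In the present paper we prove all three statements.

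In \cite{pow} the algebraic and closed theorems are obtained by separate constructions. Each is carried out for stable algebras and a building block with one summand, and is then adapted to several summands and to the scale. In the closed case these adaptations, which are only indicated, have real content. Errors on different summands must be combined, unitaries of the stable algebra must be replaced by unitaries of the building block, and the scale is only known as a closure.

We avoid this division into cases. The given isomorphism is used to identify the two modules, and the common module is given the larger of the two metrics. Every map $\sigma$ between building blocks, whichever systems they come from, then has a \emph{defect} $\delta(\sigma)$, the distance by which it moves the module, and
\[
\delta(\tau\sigma)\le\delta(\tau)+\delta(\sigma).
\]
This inequality does all the bookkeeping, with no need for a modulus of continuity. One formula in matrix units handles all the summands together and produces an element of the building block itself. The algebraic theorem is the case of the trivial metric, and the stable theorem is the case in which the scale is everything.

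The proof remains an intertwining argument, and no novelty is claimed for that method. It is due to Bratteli \cite{bra} and Elliott \cite{ell-1}, \cite{ell-2}, and abstract forms of it are given by Elliott \cite{ell-3} and by Kubi\'s \cite{kub}, who also works with categories whose arrows carry a numerical size. We use none of these theorems. The idea that a module map is controlled by its values on the classes of corner embeddings is Power's. Related uses of modules and functors occur in Handelman and Rossmann \cite{han-ros} and in Chen, Hern\'andez Palomares and Jones \cite{chj}. Summing over matrix units and then taking a polar decomposition is a standard device of AF theory, going back to \cite{gli} and \cite{bra}.

Section 2 recalls the invariants. Section 3 contains the proof of the classification, which uses only elementary facts about projections and unitaries. In Section 4 we deduce the intrinsic form of the theorem, with the help of Glimm's perturbation lemma.

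\section{Embedding Semirings and Dimension Modules}

We begin with the definitions of \cite{pow}. Throughout, $E$ is a unital subalgebra of a finite-dimensional C*-algebra $C^*(E)$ which it generates. Every operator algebra $B$ comes with its generated C*-algebra. A \emph{map} is a star-extendible homomorphism, not necessarily unital or injective, and the same letter denotes its C*-algebra extension. A \emph{unitary of $B$} is a unitary of the C*-algebra $B\cap B^*$, with a unit adjoined if necessary. We identify $B$ with the corner $B\otimes e_{11}$ of $B\otimes\sK$. Here $\sK$ denotes the compact operators, except that for an algebraic limit it denotes the finite matrices, as in Haworth and Power \cite{haw-pow}.

An \emph{elementary algebra} is one of the form
\[
D=M_{n_1}(E)\oplus\dots\oplus M_{n_r}(E).
\]
Write $e^i_{jk}$ for its scalar matrix units, and $\kappa_i:E\to D$ for the corner map $a\mapsto a\otimes e^i_{11}$.

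For maps $\alpha,\beta$ we let $\|\alpha-\beta\|$ be the completely bounded norm of the difference of their extensions. In \cite{pow} differences are measured on $E$ rather than on $C^*(E)$, but this affects neither completions nor continuity. Indeed $C^*(E)$ has a basis consisting of products of at most $L$ contractions from $E\cup E^*$, for some $L$. If $(f_j)$ is the dual basis then, in terms of the ordinary norm of the restriction to $E$,
\[
\|(\alpha-\beta)|_E\|\ \le\ \|\alpha-\beta\|\ \le\ L\Big(\sum_j\|f_j\|\Big)\|(\alpha-\beta)|_E\|.
\]

Let $V_E(D)$ be the set of unitary equivalence classes of maps $E\to D\otimes\sK$. Every class has a representative with range in some $M_N(D)$. Put $V_E=V_E(E)$ and define, for $[\theta]\in V_E$,
\begin{gather*}
[\alpha]+[\beta]=[\alpha\oplus\beta],\qquad [\alpha][\theta]=[(\alpha\otimes\id)\circ\theta],\\
d([\alpha],[\beta])=\inf_u\|\Ad u\circ\alpha-\beta\|,
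\end{gather*}
where $u$ runs over the unitaries of $D\otimes\sK$. Then $V_E$ is a semiring and $V_E(D)$ is a right module over it. Conjugating by block diagonal unitaries shows that, for any finite sums with coefficients $\theta_i\in V_E$,
\begin{equation}\label{max}
d\Big(\sum_i x_i\theta_i,\ \sum_i y_i\theta_i\Big)\le\max_i d(x_i,y_i).
\end{equation}

Let $\sF$ be a closed family of maps in the sense of \cite[Section 2]{pow}. We need only that its classes form a subsemiring $V_\sF$ of $V_E$ containing $0$ and $1$. Let $V_\sF(D)$ be the $V_\sF$-submodule of $V_E(D)$ generated by the classes $g_i=[\kappa_i]$. Its \emph{scale} $\Sigma_\sF(D)$ consists of those of its classes which are represented by maps $E\to D$. As in \cite{pow}, a map is not distinguished from its stabilisation. Thus the family $\tilde\sF$, of maps $\sigma:D\to B$ between elementary algebras whose partial maps lie in $\sF$, is described by the condition $[\sigma\kappa_i]\in V_\sF(B)$ for all $i$. This family is closed under composition and unitary conjugation. Each $\sigma\in\tilde\sF$ induces a contractive module map $\hat\sigma:V_\sF(D)\to V_\sF(B)$ which carries scale into scale.

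\begin{defn}\label{module}
Let $(A_k,\phi_k)$ be a direct system of elementary algebras with maps in $\tilde\sF$. Let $V^\infty$ be the algebraic direct limit of the modules $V_\sF(A_k)$, and let $\Sigma^\infty$ be the union of the images of their scales.

(i) If $A$ is the algebraic limit of the system, then $V_\sF(A)=V^\infty$ and $\Sigma_\sF(A)=\Sigma^\infty$. We give $V_\sF(A)$ the trivial metric, in which distinct points have distance $1$.

(ii) If $A$ is the closed limit, give $V^\infty$ the pseudometric which is the decreasing limit of the distances in the modules $V_\sF(A_k)$. Then $V_\sF(A)$ is its Hausdorff completion, and $\Sigma_\sF(A)$ is the closure of the image of $\Sigma^\infty$.
\end{defn}

In both cases $V_\sF(A)$ is a $V_\sF$-module satisfying \eqref{max}, the image of $V^\infty$ is dense in it, and the image of $\Sigma^\infty$ is dense in the scale.

The converse of the algebraic theorem depends on the following property \cite[Definition 9.1]{pow}. We state it for $\tilde\sF$, since this is the family to which the connecting maps belong.

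\begin{defn}
The family $\tilde\sF$ is \emph{functorial} if every commuting diagram of maps which intertwines two of its direct systems has a subdiagram whose crossover maps also lie in $\tilde\sF$.
\end{defn}

\section{Complete Invariants for Limit Algebras}

We now prove the classification. In the first two propositions $B$ and $D=\bigoplus_i M_{n_i}(E)$ are elementary algebras.

\begin{prop}[Existence]\label{exist}
Let $y_1,\dots,y_r\in V_\sF(B)$, and suppose that $\sum_i n_iy_i$ is at distance less than $1$ from $\Sigma_\sF(B)$. Then there is a map $\sigma:D\to B$ in $\tilde\sF$ with $\hat\sigma(g_i)=y_i$ for all $i$.
\end{prop}

\begin{proof}
Let $y_i=[\beta_i]$ and put $\sigma=\bigoplus_i\beta_i\otimes\id_{n_i}:D\to B\otimes\sK$, so that $[\sigma\kappa_i]=y_i$. The projection $\sigma(1)$ is the value at $1$ of a representative of $\sum_i n_iy_i$. Hence some conjugate of it is at distance less than $1$ from a projection $p\in B$. Projections at distance less than $1$ in a C*-algebra are unitarily equivalent, so after conjugating $\sigma$ we have $\sigma(1)=p$. The range of $\sigma$ then lies in $p(B\otimes\sK)p\subseteq B$.
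\end{proof}

\begin{prop}[Uniqueness]\label{unique}
For any maps $\alpha,\beta:D\to B$ there is a unitary $u$ of $B$ with
\[
\|\Ad u\circ\alpha-\beta\|\le3\max_i d([\alpha\kappa_i],[\beta\kappa_i]).
\]
\end{prop}

\begin{proof}
Let $t$ exceed the maximum. Choose unitaries $u_i$ of $B\otimes\sK$ for which $T_i=\Ad u_i\circ\alpha\kappa_i-\beta\kappa_i$ has norm at most $t$, and set
\[
w=\sum_{i,j}\beta(e^i_{j1})\,u_i\,\alpha(e^i_{1j}).
\]
The outer factors lie in the corner $B$, so $w\in B\cap B^*$. With $p=\alpha(1)$ we have $w=wp$ and, for $a=(a^i_{jk})\in C^*(D)$,
\begin{align*}
w\alpha(a)w^*-\beta(a)&=\sum_{i,j,k}\beta(e^i_{j1})\,T_i(a^i_{jk})\,\beta(e^i_{1k}),\\
p-w^*w&=\sum_{i,j}\alpha(e^i_{j1})\,u_i^*T_i(1)u_i\,\alpha(e^i_{1j}).
\end{align*}
The rows $(\alpha(e^i_{j1}))_{i,j}$ and $(\beta(e^i_{j1}))_{i,j}$ are contractions. Therefore $\|w\|\le1$, $\|w\alpha(\cdot)w^*-\beta\|\le t$ and $\|p-w^*w\|\le t$.

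In the finite-dimensional C*-algebra $B\cap B^*$ write $w=u|w|$ with $u$ unitary. Since $|1-s|\le|1-s^2|$ for $s\ge0$, we have $\|up-w\|=\|p-|w|\,\|\le t$. Hence $\|\Ad u\circ\alpha-\beta\|\le3t$. The unitary group of $B$ is compact, so we may let $t$ decrease to the maximum.
\end{proof}

We also record the usual way of passing to a limit.

\begin{lma}\label{limit}
Let $A$ be the closed limit of a system $(D_n,\lambda_n)$, with canonical maps $\iota_n:D_n\to A$. Let $\alpha_n$ be maps from $D_n$ to a closed operator algebra $B$, with $\sum_n\|\alpha_{n+1}\lambda_n-\alpha_n\|<\infty$. Then there is a map $\Phi:A\to B$ with
\[
\Phi\iota_n=\lim_m\alpha_m\lambda_{m-1}\cdots\lambda_n\qquad\text{and}\qquad\|\Phi\iota_n-\alpha_n\|\to0.
\]
\end{lma}

\begin{proof}
Consecutive terms of the displayed sequence differ by at most $\|\alpha_{m+1}\lambda_m-\alpha_m\|$. So the limits exist, and they are maps compatible with the $\lambda_n$. The $n$th limit differs from $\alpha_n$ by at most a tail of the series.
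\end{proof}

The next theorem comprises Theorems 4.3 and 5.1 of \cite{pow}. For algebraic limits the continuity hypothesis is vacuous.

\begin{thm}\label{main}
Let $A$ and $A'$ be the limits, both algebraic or both closed, of two direct systems of elementary algebras with maps in $\tilde\sF$.

\textup{(i)} If there is a bicontinuous $V_\sF$-module isomorphism $\Gamma:V_\sF(A)\to V_\sF(A')$ with $\Gamma(\Sigma_\sF(A))=\Sigma_\sF(A')$, then $A$ and $A'$ are star-extendibly isomorphic.

\textup{(ii)} If there is any bicontinuous $V_\sF$-module isomorphism $V_\sF(A)\to V_\sF(A')$, then $A\otimes\sK$ and $A'\otimes\sK$ are star-extendibly isomorphic.

\textup{(iii)} For algebraic limits and functorial $\tilde\sF$, the converses of \textup{(i)} and \textup{(ii)} hold.
\end{thm}

\begin{proof}
(i) Use $\Gamma$ to identify the two invariants with a single pair $(V,\Sigma)$, and let $\rho$ be the maximum of the two metrics on $V$. It defines their common topology and satisfies \eqref{max}.

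Call the terms of the two systems \emph{stages}. For a stage $D$ and $x\in V_\sF(D)$, let $\bar x$ be the image of $x$ in $V$. Define the \emph{defect} of a map $\sigma:D\to B$ in $\tilde\sF$, between any two stages, by
\[
\delta(\sigma)=\sup_{x\in V_\sF(D)}\rho\big(\overline{\hat\sigma(x)},\bar x\big)=\max_i\rho\big(\overline{\hat\sigma(g_i)},\bar g_i\big).
\]
The two expressions agree by \eqref{max}. The first shows that $\delta(\tau\sigma)\le\delta(\tau)+\delta(\sigma)$, and that connecting maps and inner automorphisms have defect zero. We make two observations, for $0<\epsilon\le1$.

\smallskip
(a) \emph{Every stage $D$ has a map of defect less than $\epsilon$ to a stage of the other system.}

By density there are a stage $B$ of the other system and $y_i\in V_\sF(B)$ with $\rho(\bar y_i,\bar g_i)<\epsilon$. The class $\sum_i n_ig_i$ lies in $\Sigma_\sF(D)$, being that of $a\mapsto\bigoplus_i a\otimes1_{n_i}$. So by \eqref{max} the point $\sum_i n_i\bar y_i$ is at distance less than $1$ from $\Sigma$. The scales of the stages of either system are dense in $\Sigma$. Hence, after moving $B$ and the $y_i$ along their system, $\sum_i n_iy_i$ is at distance less than $1$ from $\Sigma_\sF(B)$. Now apply Proposition \ref{exist}.

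\smallskip
(b) \emph{Let $\tau:D\to B$ join stages of the same system, with $\delta(\tau)<\epsilon$. For every sufficiently late stage $C$, with connecting maps $\lambda:D\to C$ and $\mu:B\to C$, there is a unitary $u$ of $C$ with}
\[
\|\Ad u\circ\mu\tau-\lambda\|\le3\epsilon.
\]
\emph{In the algebraic case the left side can be made zero.}

Indeed, by Definition \ref{module}, the classes $[\mu\tau\kappa_i]$ and $[\lambda\kappa_i]$ are within $\epsilon$ of each other once $C$ is late enough, and in the algebraic case they are equal. Now apply Proposition \ref{unique}.

\smallskip
Starting from a stage $D_1$ of $A$, use (a) to choose successively maps $\sigma_n:D_n\to D_{n+1}$, alternating between the systems, with $\delta(\sigma_n)<2^{-n}$. As soon as $\sigma_{n+1}$ is chosen we have $\delta(\sigma_{n+1}\sigma_n)<2^{1-n}$, and we use (b) to replace $\sigma_{n+1}$ by $\Ad u\circ\mu\sigma_{n+1}$. This does not increase its defect, and it gives
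\begin{equation}\label{zigzag}
\|\sigma_{n+1}\sigma_n-\lambda_n\|\le6\cdot2^{-n},
\end{equation}
where $\lambda_n:D_n\to D_{n+2}$ is the connecting map to a strictly later stage.

Let $\iota_n$ be the canonical map of $D_n$ into the closed limit of its system, and put $\alpha_n=\iota_{n+1}\sigma_n$. Comparing both $\alpha_{n+2}\lambda_n$ and $\alpha_n$ with $\iota_{n+3}\sigma_{n+2}\sigma_{n+1}\sigma_n$ gives $\|\alpha_{n+2}\lambda_n-\alpha_n\|\le9\cdot2^{-n}$. Lemma \ref{limit}, for odd $n$ and for even $n$, yields maps $\Phi$ and $\Psi$ between the closed limits. For odd $n$, with errors tending to zero in norm,
\[
\Psi\Phi\iota_n\approx\Psi\iota_{n+1}\sigma_n\approx\iota_{n+2}\sigma_{n+1}\sigma_n\approx\iota_n .
\]
Hence $\Psi\Phi=\id$, and in the same way $\Phi\Psi=\id$. In the algebraic case the left side of \eqref{zigzag} is zero, so $\Phi$ and $\Psi$ carry stages into stages and restrict to the algebraic limits.

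\smallskip
(ii) If $A=\varinjlim A_k$ then $A\otimes\sK=\varinjlim A_k\otimes M_k$, and the second system has the same metrized module as the first. Every class is represented in some $A_l\otimes M_l$, so the new scale is the whole module. Thus (i) applies.

\smallskip
(iii) Each $C^*(A_k)$ is finite-dimensional. Therefore a map from $A_k$ to an algebraic limit lifts to a stage, and two lifts agree at a later stage. So an isomorphism $A\to A'$ is induced by a commuting diagram, and by functoriality we may take its crossover maps in $\tilde\sF$. They induce mutually inverse module maps which respect the scales. For the stable statement, apply this to the systems in (ii).
\end{proof}

\section{Stability and Intrinsic Invariants}

We now deduce Theorem 6.2 of \cite{pow}, in which the invariant makes no reference to a direct system. Here $\sF$ is the family of all maps, and we write $V_E(A)$ for $V_\sF(A)$.

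An \emph{embedding} is a map with injective extension, and an \emph{elementary subalgebra} is the range of an embedding of an elementary algebra. The class $\AF_E$ consists of the separable closed operator algebras in which every finite set is arbitrarily close to an elementary subalgebra. Write $M\subseteq_\eta N$ if each point of the unit ball of $M$ is within $\eta$ of the unit ball of $N$.

\begin{defn}
The algebra $E$ is \emph{perturbationally stable} if for every elementary $D$ and $\epsilon>0$ there is $\eta>0$ with the following property. If $B$ is elementary and $\pi:D\to C^*(B)$ is an embedding with $\pi(D)\subseteq_\eta B$, then $\pi$ is within $\epsilon$ of a map $D\to B$.
\end{defn}

We quote Glimm's lemma in the following form (see \cite[Lemma III.3.2]{dav}). Let $\alpha:M\to C$ be a $*$-homomorphism of C*-algebras with $M$ finite-dimensional, and let $C_n\subseteq C$ be C*-subalgebras with $\dist(\alpha(x),C_n)\to0$ for all $x\in M$. Then $\alpha$ is a norm limit of $*$-homomorphisms $M\to C_n$.

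\begin{lma}\label{approx}
Let $E$ be perturbationally stable, and let $B_n$ be elementary subalgebras of $A$ with $\dist(a,B_n)\to0$ for all $a\in A$. Then every map $\alpha$ from an elementary algebra $D$ to $A$ is a norm limit of maps $D\to B_n$.
\end{lma}

\begin{proof}
We have $\dist(c,C^*(B_n))\to0$ for all $c\in C^*(A)$, so Glimm's lemma gives $*$-homomorphisms $\pi_n:C^*(D)\to C^*(B_n)$ converging to $\alpha$. Since $D$ is finite-dimensional, the embeddings $\pi_n\oplus\id$ satisfy $(\pi_n\oplus\id)(D)\subseteq_{\eta_n}B_n\oplus D$ with $\eta_n\to0$. Apply stability and project onto $B_n$.
\end{proof}

Let $\Hom_a(E,A\otimes\sK)$ be the set of maps $E\to A\otimes\sK$ modulo approximate unitary equivalence, with the metric and $V_E$-module operations given by the formulae of Section 2. Let $\Hom_a(E,A)$ be the subset of classes represented by maps into $A$.

\begin{thm}
Let $E$ be perturbationally stable and let $A,A'\in\AF_E$. Then $A$ is the closure of an increasing sequence of elementary subalgebras. For any such sequence $V_E(A)$ is isometrically isomorphic to $\Hom_a(E,A\otimes\sK)$, with the scale corresponding to $\Hom_a(E,A)$.

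The algebras $A$ and $A'$ are star-extendibly isomorphic if and only if there is a bicontinuous $V_E$-module isomorphism
\[
\Hom_a(E,A\otimes\sK)\to\Hom_a(E,A'\otimes\sK)
\]
which carries $\Hom_a(E,A)$ onto $\Hom_a(E,A')$.
\end{thm}

\begin{proof}
By separability there are elementary subalgebras $B_n$ with $\dist(a,B_n)\to0$ for all $a\in A$. Let $\alpha_n:B_n\to A$ be the inclusions. By Lemma \ref{approx}, after passing to a subsequence there are maps $\lambda_n:B_n\to B_{n+1}$ within $2^{-n}$ of $\alpha_n$, and these are necessarily embeddings. Lemma \ref{limit} gives a map $\Phi:\varinjlim(B_n,\lambda_n)\to A$. It is an embedding since the $\alpha_n$ and $\lambda_n$ are, and it is onto since $\|\Phi\iota_n-\alpha_n\|\to0$. This proves the first assertion.

Now let $A$ be the closure of any increasing sequence of elementary subalgebras $A_k$. The natural module map $V^\infty\to\Hom_a(E,A\otimes\sK)$ is contractive. By Lemma \ref{approx} it has dense range, and the image of $\Sigma^\infty$ is dense in $\Hom_a(E,A)$.

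To see that it preserves distances we use the familiar $2\times2$ matrix trick. Let $\alpha,\beta:E\to A_k\otimes M_k$ be maps and let $u$ be a unitary of $A\otimes\sK$. By Lemma \ref{approx} the map
\[
\Ad(1\oplus u)\circ(\alpha\otimes\id_2):M_2(E)\to M_2(A\otimes\sK)
\]
is within any given $\epsilon$ of a map into $M_2(A_l\otimes M_l)$, for large $l$. The restrictions of the latter map to the two diagonal corners are unitarily equivalent in that algebra, and they are within $\epsilon$ of $\alpha\oplus0$ and $0\oplus\Ad u\circ\alpha$ respectively. Hence, in $V_E(A_l)$,
\[
d([\alpha],[\beta])\le2\epsilon+\|\Ad u\circ\alpha-\beta\|,
\]
as required. The same estimate holds if differences are measured on $E$ alone.

The space $\Hom_a(E,A\otimes\sK)$ is complete, since a sequence of classes with summable successive distances has representatives with the same property, and these converge to a map. The subset $\Hom_a(E,A)$ is closed, since by the projection argument of Proposition \ref{exist} it contains every class at distance less than $1$ from it. This identifies $V_E(A)$ and its scale.

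Finally, a star-extendible isomorphism clearly induces an isometric isomorphism of the intrinsic invariants, and the converse is Theorem \ref{main}(i).
\end{proof}

\end{document}
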